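\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lp}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wto}{\rightsquigarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Gromov--Wasserstein Barycenter Surrogates:\\ Necessary and Sufficient Conditions for Distributional Limits}
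\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The barycenter statistic of Steinkamp, Rodriguez, Otte and Munk compares $m$ metric measure spaces through their distributions of pairwise distances. Its limit laws are known when these distributions have continuous positive densities with controlled boundary behaviour. We determine when the null limit law holds. The decisive quantity is an integral of the variance of the mass of a ball with random center. It can be finite when the Bobkov--Ledoux functional $J_p$, on which earlier proofs rely, is infinite. For independent samples we obtain necessary and sufficient conditions in three cases: the untrimmed statistic of order $1\le p\le2$, the family of trimmed statistics of any order, and the untrimmed statistic of any order under a bound on the masses of balls. Under the alternative we find the limit law for every $p\ge1$ with no regularity assumption. We also prove that the bootstrap is consistent without trimming.
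\end{abstract}

\section{Introduction}
Protein domains, meshes and other geometric objects usually come without a preferred position in space. They can nevertheless be compared through the distances between points sampled from them. Steinkamp, Rodriguez, Otte and Munk \cite{SROM} turned this idea into a test for finitely many objects, extending the two-sample test of Weitkamp et al.\ \cite{WPTM}. The calibration of both tests rests on a limit law proved under smoothness assumptions. This paper identifies the features of the objects that decide whether that law is true.

\subsection{The Model}
An object is a metric measure space (mm-space), that is, a compact metric space with a Borel probability measure. Fix $m\ge2$ such spaces $(\mathcal X_i,d_i,\mu_i)$ and a coupling $\mu$ of $\mu_1,\dots,\mu_m$. We observe i.i.d.\ vectors $(X_{1,k},\dots,X_{m,k})\sim\mu$, $k=1,\dots,n$. We speak of \emph{independent samples} if $\mu$ is the product measure. Put
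\[
U_i(t)=\P\big(d_i(X_{i,1},X_{i,2})\le t\big),\qquad
U_{i,n}(t)=\binom n2^{-1}\sum_{k<l}\one\big(d_i(X_{i,k},X_{i,l})\le t\big),
\]
and let $Q_i$, $Q_{i,n}$ be the left-continuous quantile functions. The $L^p$ distance between $Q_i$ and $Q_j$ is M\'emoli's second lower bound (SLB) for the Gromov--Wasserstein distance \cite{Mem}.

\subsection{The Barycenter Statistic}
For $p\ge1$ and $x\in\R^m$ let $c_p(x)=\min_{y\in\R}\frac1m\sum_i|x_i-y|^p$, and let $\Lambda_p(x)$ be a minimizer. For $\beta\in[0,1/2)$ the SLB barycenter statistic of \cite{SROM} is
\[
T^p_{\beta,n}=\int_\beta^{1-\beta}c_p\big(Q_{1,n}(s),\dots,Q_{m,n}(s)\big)\,\de s .
\]
Its population value $T^p_\beta$ has $Q_i$ in place of $Q_{i,n}$. The null hypothesis is $H_0:U_1=\dots=U_m$. Under $H_0$ we write $U$ and $Q$ for the common functions.

Theorem 2.4 of \cite{SROM} states that under $H_0$
\begin{equation}\tag{L$_\beta$}
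n^{p/2}T^p_{\beta,n}\wto\Xi_\beta:=\int_\beta^{1-\beta}c_p(\G(s))\,\de s<\infty,
\end{equation}
where $\G$ is a Gaussian process recalled in Section~\ref{sec:theory}. For $\beta>0$ it assumes that $U$ has a continuous positive density on a neighbourhood of $[Q(\beta),Q(1-\beta)]$ (Condition 1.2 there). For $\beta=0$ it assumes a continuous density, positive inside the support, and a bound $Q'(s)\le Cs^{\gamma_1}(1-s)^{\gamma_2}$ with $\gamma_1,\gamma_2>-1/p-1/2$ (Condition 1.3 there). The latter implies that
\[
J_p=\int\frac{[U(t)(1-U(t))]^{p/2}}{U'(t)^{p-1}}\,\de t
\]
is finite, which permits a comparison with i.i.d.\ data.

\subsection{Main Results: Limit Distributions}
The pairwise distances are not i.i.d., and $U(1-U)$ is not the variance that governs them. Let
\[
b_{i,t}(x)=\mu_i\{y:d_i(x,y)\le t\},\qquad v_i(t)^2=\Var b_{i,t}(X_{i,1}),
\]
and let $u_i$ be the almost everywhere derivative of $U_i$. For an interval $A\subset(0,1)$ define
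\[
V_{p,i}(A)=\int_{\{t:\,U_i(t)\in A\}}\frac{v_i(t)^p}{u_i(t)^{p-1}}\,\de t .
\]
For every $p\ge1$ the integrand is read as $0$ if $u_i=v_i=0$, and as $\infty$ if $u_i=0<v_i$. For a finite signed measure $\rho$ on $(0,1)$ let
\[
\omega_n(\rho)=\Big(\sum_I|I|\;|\rho|(I)^p\Big)^{1/p},
\]
where $I$ runs over the cells $[j/n,(j+1)/n)$ of the \emph{uniform grid}. Define $\omega_n^\circ(\rho)$ in the same way for the \emph{arcsine grid}, whose nodes are $\sin^2(\pi j/(2n))$, $0\le j\le n$. We write $\de Q_i$ for the Stieltjes measure of $Q_i$ on $(0,1)$. Under $H_0$ we use the following conditions.
\begin{description}
\item[(V$_A$)] $V_{p,i}(A)<\infty$ for all $i$.
\item[(S$_A$)] $\omega_n(\one_A\,\de Q)=o(n^{-1/2})$.
\item[(S$^\circ$)] $\omega_n^\circ(\de Q)=o(n^{-1/2})$.
\item[(B)] There is $C$ such that $|b_{i,t}(x)-U(t)|\le C\sqrt{U(t)(1-U(t))}$ for all $i$, all $t$ and $\mu_i$-almost all $x$.
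\end{description}
The subscript is dropped when $A=(0,1)$. Condition (S) is automatic for $p<2$. For $p=2$ it says only that the support of $U$ is an interval.

\paragraph{Limit Distribution under $H_0$}
Conditions (V) and (S) imply (L$_0$) for every $p\ge1$ and every coupling (Theorem~\ref{thm:null}). They are strictly weaker than $J_p<\infty$. For independent samples and $p\le2$ they are also necessary. In particular, for $p=2$,
\[
\text{(L$_0$) holds}\iff \operatorname{supp}U\text{ is an interval and }\int\frac{v_i(t)^2}{u(t)}\,\de t<\infty\text{ for all }i,
\]
and $nT^2_{0,n}\to\infty$ in probability if one of the integrals diverges. For arbitrary $p$, the local versions of (V) and (S) characterize the trimmed laws, and (V) with (S$^\circ$) characterizes the untrimmed law under (B). For the uniform law on $[0,1]^d$ with the maximum metric, the exact range of validity is $1/p+1/d>1/4$. The range covered by \cite{SROM} is $1/p+1/d>1/2$.

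\paragraph{Limit Distribution under the Alternative}
Theorem 2.6 of \cite{SROM} gives the limit of $\sqrt n(T^p_{\beta,n}-T^p_\beta)$ for $p=1$ and $p\ge2$, under density assumptions. Theorem~\ref{thm:alt} below gives it for all $p\ge1$, all $\beta$ and all mm-spaces, including finite ones. If $p>1$ and the supports of the $\mu_i$ are connected, the limit is normal.

\subsection{Related Work}
The closest results are those of \cite{SROM,WPTM} just described. More is known for i.i.d.\ real data. Bobkov and Ledoux \cite{BL} showed that $J_p<\infty$ characterizes the standard rate of the expected $p$-Wasserstein distance. Limit laws for $p=1$ and $p=2$ are in \cite{BGM,BGU}. The survey \cite{BGLR} proves the null limit for general $p$ under $J_p<\infty$ and regularity of the density. Beare and Kaji \cite{BK} characterized weak convergence of the quantile process in $L^1$. For pairwise distances we know of no earlier necessary condition.

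Under the alternative, i.i.d.\ analogues of Theorem~\ref{thm:alt} exist for two measures \cite{HKMS}, for quadratic barycenters on the line \cite{BGLL}, and for several finitely supported measures \cite{Kra}.

Our proofs use the distributional transform \cite{Rus}, Vervaat's inversion argument \cite{Ver}, and the comparison of Wasserstein and negative Sobolev norms due to Peyre \cite{Pey} and Ledoux \cite{Led}. The representation of quantile differences as integrals against $\de Q$ appears in \cite{BK}. The arcsine grid is familiar from approximation theory \cite{DT}. We combine these tools with two structural facts. The quantile process is linear in the measure $\de Q$, which gives sufficiency. The statistic is superadditive in $\de Q$, which gives necessity.

\subsection{Organization}
Section~\ref{sec:theory} states the limit theorems, Section~\ref{sec:boot} treats the bootstrap, and Section~\ref{sec:ex} gives examples. Appendix~\ref{app:A} analyses the quantile process. Appendices~\ref{app:B} and~\ref{app:C} contain the proofs of the main results.

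\section{Theory: Main Results}\label{sec:theory}
Let $\K=(\K_1,\dots,\K_m)$ be the centered Gaussian process with
\[
\Cov(\K_i(t),\K_j(t'))=4\Cov\big(b_{i,t}(X_{i,1}),b_{j,t'}(X_{j,1})\big).
\]
Appendix~\ref{app:A} constructs a continuous Gaussian process $\B$ on $[0,1]$ with $\K_i=\B_i\circ U_i$. We set $\G_i=-Q_i'\B_i$, where $Q_i'$ is the almost everywhere derivative. If $U_i$ has a continuous positive density, then $\G_i=-(\K_i/u_i)\circ Q_i$, which is the process of \cite{SROM}.

\subsection{Finite Sample Bounds}
\begin{theorem}\label{thm:risk}
For every mm-space, $p\ge1$ and $n\ge2$,
\[
\E\int_0^1|Q_{i,n}-Q_i|^p\,\de s\le C_p\Big(n^{-p/2}V_{p,i}((0,1))+\omega_n(\de Q_i)^p\Big),
\]
where $C_p$ depends only on $p$. Under $H_0$, the average over $i$ of the right-hand side bounds $\E T^p_{\beta,n}$.
\end{theorem}

\subsection{Limit Distribution under the Null}
\begin{theorem}\label{thm:null}
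Assume $H_0$, and let $p\ge1$ and $\beta\in[0,1/2)$.
\begin{enumerate}
\item Let $A=(0,1)$ if $\beta=0$, and let $A\supset[\beta,1-\beta]$ be an open interval otherwise. If \textup{(V$_A$)} and \textup{(S$_A$)} hold, then for every coupling
\[
\sqrt n\,(Q_{i,n}-Q)_{i\le m}\wto\G\quad\text{in }L^p(\beta,1-\beta)^m,
\]
and \textup{(L$_\beta$)} holds.
\item For independent samples, \textup{(L$_\beta$)} implies \textup{(V$_{(\beta,1-\beta)}$)}. It also implies \textup{(S$_A$)} for every compact interval $A\subset(\beta,1-\beta)$.
\item For independent samples and $p>1$, if \textup{(V$_{(\beta,1-\beta)}$)} fails, then $n^{p/2}T^p_{\beta,n}\to\infty$ in probability.
\item Assume \textup{(B)}. Then \textup{(V)} and \textup{(S$^\circ$)} together imply \textup{(L$_0$)} for every coupling. For independent samples the converse holds as well.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iff}
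Assume $H_0$ and independent samples.
\begin{enumerate}
\item For $1\le p<2$, \textup{(L$_0$)} is equivalent to \textup{(V)}.
\item For $p=2$, the sequence $nT^2_{0,n}$ is tight if and only if \textup{(V)} holds. Moreover, \textup{(L$_0$)} holds if and only if \textup{(V)} holds and the support of $U$ is an interval.
\item For any $p\ge1$, \textup{(L$_\beta$)} holds for all $\beta>0$ if and only if \textup{(V$_A$)} and \textup{(S$_A$)} hold for all compact intervals $A\subset(0,1)$.
\end{enumerate}
\end{corollary}

Under Condition 1.2 of \cite{SROM}, $Q$ is continuously differentiable near $[\beta,1-\beta]$, so part (a) of the theorem applies. The next statement shows that their untrimmed result is contained in part (a) too.

\begin{proposition}\label{prop:Jp}
If $Q$ is absolutely continuous and $\int_0^1(s(1-s))^{p/2}Q'(s)^p\,\de s<\infty$, then \textup{(V)} and \textup{(S)} hold.
\end{proposition}

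\begin{remark}[Scope]
The converse statements need some restriction on the coupling, since identical samples give $T^p_{\beta,n}=0$. Two cases are not fully characterized: a single fixed $\beta>0$, and $p>2$, $\beta=0$ without (B). In both, the necessary and the sufficient conditions of Theorem~\ref{thm:null} differ only at the two endpoints of the range of integration.
\end{remark}

\subsection{Limit Distribution under the Alternative}
Write $\mathbf Q=(Q_1,\dots,Q_m)$ and $\mathbf U=(U_1,\dots,U_m)$. For $p>1$ the function $c_p$ is continuously differentiable, with
\[
\partial_ic_p(x)=\frac pm\,|x_i-\Lambda_p(x)|^{p-1}\sgn(x_i-\Lambda_p(x)).
\]
Let $\mathcal J$ be the countable set of levels $w\in[\beta,1-\beta]\cap(0,1)$ at which some $Q_i$ jumps. For $z\in\R^m$ and $r\in\R$, let $\mathbf Q^{w,z}(r)$ have $i$-th coordinate $Q_i(w)$ if $r\le z_i$, and $Q_i(w+)$ otherwise. Put $E_w=\R$ for $\beta<w<1-\beta$, $E_\beta=(0,\infty)$ and $E_{1-\beta}=(-\infty,0)$. Define
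\[
\Gamma_w(z)=\int_{E_w}\Big[c_p\big(\mathbf Q^{w,z}(r)\big)-c_p\big(\mathbf Q^{w,0}(r)\big)\Big]\,\de r .
\]
For $p=1$, let $\Phi_\beta(x)$ be the value of $c_1$ after each coordinate of $x$ is projected onto $[\beta,1-\beta]$. The function $\Phi_\beta$ is Lipschitz and piecewise affine, so it has one-sided directional derivatives $\Phi_\beta'(x;z)$.

\begin{theorem}\label{thm:alt}
Let the mm-spaces, the coupling and $\beta\in[0,1/2)$ be arbitrary.
\begin{enumerate}
\item For $p>1$,
\[
\sqrt n\,(T^p_{\beta,n}-T^p_\beta)\wto-\sum_{i=1}^m\int_{(\beta,1-\beta)\setminus\mathcal J}\partial_ic_p(\mathbf Q(w))\,\B_i(w)\,\de Q_i(w)+\sum_{w\in\mathcal J}\Gamma_w(\B(w)).
\]
The series converges absolutely. The limit is centered normal, possibly degenerate, if no two of the $Q_i$ jump at a common level and none jumps at $\beta$ or $1-\beta$.
\item For $p=1$,
\[
\sqrt n\,(T^1_{\beta,n}-T^1_\beta)\wto\int_0^\infty\Phi_\beta'\big(\mathbf U(t);\K(t)\big)\,\de t .
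\]
\end{enumerate}
\end{theorem}

If the $Q_i$ are absolutely continuous, the limit in (a) is $\sum_i\int_\beta^{1-\beta}\partial_ic_p(\mathbf Q)\G_i\,\de s$, as found in \cite{SROM} for $p\ge2$. The theorem also applies under $H_0$. For example, $\sqrt n\,T^1_{0,n}\wto\int c_1(\K(t))\,\de t$ under $H_0$ with no further assumption.

\section{Statistical Methodology: The Bootstrap Test}\label{sec:boot}
Draw $n$ vectors with replacement from the observed ones, and let $Q^*_{i,n}$ be the quantile function of the resulting $\binom n2$ distances in $\mathcal X_i$. The bootstrap statistic of \cite{SROM} is
\[
T^{p,*}_{\beta,n}=\int_\beta^{1-\beta}c_p\Big(\sqrt n\,\big(Q^*_{i,n}(s)-Q_{i,n}(s)\big)_{i\le m}\Big)\,\de s .
\]
Theorem 3.1 of \cite{SROM} justifies it for $\beta>0$ under their Condition 1.2. The following result includes $\beta=0$.

\begin{theorem}\label{thm:boot}
Under the assumptions of Theorem~\ref{thm:null}(a), the conditional law of $T^{p,*}_{\beta,n}$ given the data converges weakly, in probability, to the law of $\Xi_\beta$. Suppose in addition that $\Xi_\beta$ has a continuous distribution function. Then the test that rejects when $n^{p/2}T^p_{\beta,n}$ exceeds the conditional $(1-\alpha)$-quantile of $T^{p,*}_{\beta,n}$ has rejection probability tending to $\alpha$.
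\end{theorem}

\section{Examples}\label{sec:ex}
In both examples the $m$ spaces are copies of one space, and the samples are independent.

\begin{example}[Two segments]
Let $\mathcal X=[0,1]\cup[2+\delta,3+\delta]\subset\R$ with $\delta\ge0$. Spread mass $\lambda\in(0,1)$ uniformly on the first segment and mass $1-\lambda$ uniformly on the second.
\begin{enumerate}
\item Let $\delta=0$ and $\lambda=1/2$. Then $u(t)=1-t$ on $(0,1)$ and $u(t)=(1-|t-2|)/2$ on $(1,3)$. The density vanishes at the median $t=1$. Hence neither condition of \cite{SROM} holds, and $J_p=\infty$ for $p\ge2$.

However, $b_t(x)$ is $1$-Lipschitz in $t$ and does not depend on $x$ for $t=1$ and $t=3$. So $v\le2u$, and (V) holds. From $Q'(s)\le C|s-1/2|^{-1/2}+C(1-s)^{-1/2}$ we get $n^{p/2}\omega_n(\de Q)^p\le Cn^{-1}\sum_{j\le n}j^{-p/2}\to0$. Thus (L$_\beta$) holds for all $p$ and $\beta$, and the bootstrap is consistent.
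\item Let $\delta=0$ and $\lambda\ne1/2$. Now $v(1)>0$, while $u(t)\asymp|t-1|$ near $1$. So (V) fails for $p\ge2$, and $n^{p/2}T^p_{0,n}\to\infty$ in probability.
\item Let $\delta>0$ and $\lambda=1/2$. Then $v=0$ on $[1,1+\delta]$ and again $v\le2u$, but the support of $U$ has a gap. The sequence $nT^2_{0,n}$ is tight and does not converge in law to $\Xi_0$.
\end{enumerate}
\end{example}

\begin{example}[Cubes]
Let $\mathcal X=[0,1]^d$ carry the maximum metric and the uniform law, as in the simulations of \cite{SROM}. Then $U(t)=(2t-t^2)^d$ and $Q'(s)\asymp s^{1/d-1}(1-s)^{-1/2}$. Both $J_p<\infty$ and Condition 1.3 of \cite{SROM} are equivalent to $1/p+1/d>1/2$.

We have $t^d\le b_t(x)\le(2t)^d$ for $t\in[0,1]$, and also $U(t)\ge t^d$ and $1-U(t)\ge(1-t)^2$. These bounds give (B). They also give $v\le Cu$, and hence (V).

In the left half of $(0,1)$, the $j$-th arcsine cell has length $\asymp j/n^2$ and $\de Q$-mass $\asymp j^{2/d-1}n^{-2/d}$. In the right half all masses are $\asymp1/n$. Therefore
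\[
\omega_n^\circ(\de Q)^p\asymp n^{-p}+n^{-2-2p/d}\sum_{j\le n}j^{1-p+2p/d}.
\]
This lies between constant multiples of $n^{-2-2p/d}$ and $(n^{-p}+n^{-2-2p/d})\log n$. By Theorem~\ref{thm:null}(d),
\[
\text{(L$_0$) holds}\iff 1/p+1/d>1/4 .
\]
In dimensions $d\le4$ it holds for every $p$.
\end{example}

\appendix
\section*{Appendix}
\subsection*{Notation}
The norm of $L^p(0,1)$ is $\|\cdot\|_p$, and that of $L^r(\P)$ is $\|\cdot\|_{r,\P}$. Constants $C$ and $\kappa>0$ may change from line to line and never depend on $n$. We omit the index $i$ when only one space is involved. For a finite signed measure $\rho$ on $(0,1)$ we write $R(s)=\rho((0,s))$, $s\in[0,1]$, and $R'$ is the density of its absolutely continuous part.

Let $D$ be the right endpoint of the support of $U$. By compactness $Q(0+)=0$, and we put $Q(0)=0$ and $Q(1)=D$. Then $Q(s)=\de Q((0,s))$. Since $Q(s)\le t$ is equivalent to $s\le U(t)$, the measure $\de Q$ is the image of Lebesgue measure on $(0,D)$ under $U$.

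\section{Joint Weak Convergence of the Quantile Processes}\label{app:A}
\subsection{Reduction to Uniform Distances}
For $t=d(x,y)$, let $s\mapsto g_s(x,y)$ be the distribution function of the uniform law on $[U(t-),U(t)]$. This law is a point mass if the interval is degenerate. A variable drawn from it, given $d(X_1,X_2)$, is uniform on $(0,1)$, and $Q$ maps it back to $d(X_1,X_2)$ almost surely \cite{Rus}. Consequently
\[
\E g_s(X_1,X_2)=s,\qquad g_{U(t)}(X_1,X_2)=\one(d(X_1,X_2)\le t)\quad\text{a.s.}
\]

Let $N_1,\dots,N_n$ be either all equal to $1$ or the multinomial bootstrap counts. Define a distribution function on $[0,1]$ by
\[
G_n^N(s)=\frac1{n(n-1)}\Big[\sum_{k\ne l}N_kN_l\,g_s(X_k,X_l)+\sum_kN_k(N_k-1)\Big].
\]
We call it $G_n$ in the first case and $G_n^*$ in the second. The last sum is an atom at $0$ that accounts for repeated points. Almost surely,
\begin{equation}\label{eq:rep}
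U_n=G_n\circ U\ \text{ on }[0,\infty),\qquad Q_n=Q\circ G_n^{-1},\qquad Q_n^*=Q\circ(G_n^*)^{-1}.
\end{equation}
Also $\E\,\de G_n=\de s$ and $\E\,\de G_n^*=(1-1/n)\,\de s+\delta_0/n$.

Put $\phi_s(x)=\E g_s(x,X_1)$, $\xi_s=\phi_s-s$ and $\sigma(s)^2=\E\xi_s(X_1)^2$. Then $\phi_{U(t)}=b_t$ almost everywhere, so $\sigma(U(t))=v(t)$. The function $\phi_s$ takes values in $[0,1]$, increases with $s$ and has mean $s$. Hence
\begin{equation}\label{eq:sigma}
\sigma(s)^2\le s(1-s),\qquad|\sigma(s)-\sigma(s')|^2\le\E(\phi_s-\phi_{s'})^2(X_1)\le|s-s'|.
\end{equation}
Let $\B$ be the centered Gaussian process with
\[
\Cov(\B_i(s),\B_j(s'))=4\E\,\xi_{i,s}(X_{i,1})\xi_{j,s'}(X_{j,1}).
\]
By \eqref{eq:sigma} it has a continuous version, and $\B_i\circ U_i=\K_i$.

Let $\|\rho\|_\sigma$ be the $L^p$ norm of the Lebesgue density of the measure $\sigma\,\de|\rho|$, and let $\|\rho\|_\sigma=\infty$ if there is no density. Then
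\begin{equation}\label{eq:V}
V_p(A)=\|\one_A\,\de Q\|_\sigma^p .
\end{equation}
Indeed, $U$ maps $\{u=0\}$ to a Lebesgue null set. On $\{0<u<\infty\}$ it is injective and pushes Lebesgue measure to a measure with density $1/(u\circ Q)$. So these two sets produce the singular and the absolutely continuous part of $\de Q$, and \eqref{eq:V} follows by substituting $s=U(t)$.

\begin{lemma}\label{lem:mom}
Let $r\ge2$. For every cell $I$ of the uniform grid,
\begin{equation}\label{eq:mom}
\sup_{s\in I}\|G_n^N(s)-s\|_{r,\P}\le C_r\Big(n^{-1/2}\inf_I\sigma+|I|\Big).
\end{equation}
Under \textup{(B)} the same holds for $G_n$ and the arcsine grid, with a constant that also depends on the one in \textup{(B)}.
\end{lemma}

\begin{proof}
We may assume $r>2$. The kernel $h_s(x,y)=g_s(x,y)-\xi_s(x)-\xi_s(y)-s$ is bounded by $2$ and has mean zero in each argument. Hoeffding's decomposition reads
\begin{equation}\label{eq:hoef}
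G_n^N(s)-s=\frac2n\sum_kN_k\xi_s(X_k)+e_n(s),
\end{equation}
where
\[
n(n-1)e_n(s)=\sum_{k\ne l}N_kN_lh_s(X_k,X_l)+\sum_kN_k(N_k-1)\big(1-s-2\xi_s(X_k)\big).
\]
By the Burkholder and Minkowski inequalities, martingale differences $Y_l$ satisfy $\|\sum Y_l\|_{r,\P}^2\le C\sum\|Y_l\|_{r,\P}^2$. Given $N$, apply this to the sum over $l$, and then, given $X_l$, to the sum over $k<l$. The conditional $L^r$ norm of $n(n-1)e_n(s)$ is thus at most $C\sum N_k^2$. The moments of $N_k$ are bounded uniformly in $n$, so
\begin{equation}\label{eq:rem}
\|e_n(s)\|_{r,\P}\le C/n .
\end{equation}
Rosenthal's inequality, again given $N$, yields
\[
\E\Big|\sum_kN_k\xi_s(X_k)\Big|^r\le C\big((n\sigma(s)^2)^{r/2}+n\sigma(s)^2\big)\le C\big(\sqrt n\,\sigma(s)+1\big)^r .
\]
By \eqref{eq:sigma}, $\sigma$ oscillates by at most $n^{-1/2}$ on $I$. This proves \eqref{eq:mom}.

Now assume (B), and write $\tau=\sqrt{s(1-s)}$. An arcsine cell satisfies $|I|\asymp\tau/n+n^{-2}$ for all $s$ in its closure. The map $s\mapsto\xi_s$ is affine on each interval $[U(t-),U(t)]$, and $\tau$ is concave. So (B) gives $|\xi_s|\le C\tau$ almost everywhere, for every $s$. By Rosenthal's inequality, the linear term in \eqref{eq:hoef} has $L^r$ norm at most $C(\sigma(s)/\sqrt n+\tau/n)$.

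For a bounded symmetric kernel $h$ with mean zero in each argument, \cite[Proposition 2.4 and Section 2.5]{GLZ} gives
\[
\Big\|\sum_{k<l}h(X_k,X_l)\Big\|_{r,\P}\le C_r\Big(n\|h\|_{L^2}+\sqrt n\,\operatorname*{ess\,sup}_x\|h(x,\cdot)\|_{L^2}+\|h\|_\infty\Big).
\]
Here $\|h_s\|_{L^2}\le\tau$, and
\[
\|h_s(x,\cdot)\|_{L^2}^2\le2\phi_s(x)(1-\phi_s(x))+2\sigma(s)^2\le C\tau .
\]
Hence $\|e_n(s)\|_{r,\P}\le C(\tau/n+n^{-2})\le C|I|$. Finally, for $s<s'$ in $I$ we have $0\le\phi_{s'}-\phi_s\le Cn|I|$ almost everywhere, and this difference has mean at most $|I|$. So $\sigma$ oscillates by at most $C\sqrt n\,|I|$ on $I$.
\end{proof}

\begin{lemma}\label{lem:unif}
Let $\Lp_n^N(s)=2n^{-1/2}\sum_kN_k\xi_s(X_k)$, written $\Lp_n$ or $\Lp_n^*$ in the two cases. Jointly in $i$ and in the uniform norm, $\Lp_n\wto\B$, and $\Lp_n^*-\Lp_n\wto\B$ conditionally on the data, in probability. Moreover, in probability,
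\[
\big\|\sqrt n(G_n^N-\id)-\Lp_n^N\big\|_\infty\to0,\qquad\big\|\sqrt n\big((G_n^N)^{-1}-\id\big)+\Lp_n^N\big\|_\infty\to0 .
\]
\end{lemma}

\begin{proof}
The $M$ brackets $[\phi_{j/M},\phi_{(j+1)/M}]$ have $L^2$ size at most $M^{-1/2}$. So the functions $\phi_{i,s}$ form a bounded Donsker class. The first two claims are the bracketing and bootstrap central limit theorems \cite[Theorems 2.5.6 and 3.6.1]{VW}. In particular, $\Lp_n^N$ is asymptotically equicontinuous in $s$.

By \eqref{eq:rem} with $r=4$, we have $\max_j\sqrt n\,|e_n(j/n)|=O_\P(n^{-1/4})$. As $G_n^N$ is monotone, $\sqrt n(G_n^N(s)-s)$ lies between its values at the two neighbouring nodes, up to an error $n^{-1/2}$. This gives the third claim.

If $w=(G_n^N)^{-1}(s)$, then $G_n^N(w-)-w\le s-w\le G_n^N(w)-w$. Together with equicontinuity, this gives the fourth claim.
\end{proof}

\subsection{A Bound for General Measures}
The next lemma is the one-dimensional form of an inequality from \cite{Pey,Led}.

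\begin{lemma}\label{lem:led}
If $G$ is a distribution function on $[0,1]$ and $F$ is Lipschitz, then $\|F\circ G^{-1}-F\|_p\le p\,\|(G-\id)F'\|_p$.
\end{lemma}

\begin{proof}
By approximation we may take $F$ and $G$ smooth, with $G(0)=0$ and $G'>0$. Let $G_\theta=(1-\theta)\id+\theta G$. Then $\partial_\theta(F\circ G_\theta^{-1})=-\big((G-\id)F'/G_\theta'\big)\circ G_\theta^{-1}$. Since $G_\theta'\ge1-\theta$, this function has $L^p$ norm at most $(1-\theta)^{1/p-1}\|(G-\id)F'\|_p$. Integrate over $\theta\in(0,1)$.
\end{proof}

\begin{proposition}\label{prop:bound}
For every finite signed measure $\rho$ on $(0,1)$,
\[
\Big(\E\big\|R\circ(G_n^N)^{-1}-R\big\|_p^p\Big)^{1/p}\le C_p\big(n^{-1/2}\|\rho\|_\sigma+\omega_n(\rho)\big).
\]
Under \textup{(B)} the same holds for $G_n$ with $\omega_n^\circ$ in place of $\omega_n$, and with a constant depending on \textup{(B)}.
\end{proposition}

\begin{proof}
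The argument is the same for both grids. Assume $\|\rho\|_\sigma<\infty$, and let $F$ interpolate $R$ linearly between the nodes. On a cell $I$ we have $|R-F|\le|\rho|(I)$ and $|F'|\le|\rho|(I)/|I|$. Hence $\|R-F\|_p\le\omega_n(\rho)$. Since $R(0)=F(0)$, the formulas for $\E\,\de G_n^N$ give
\[
\E\big\|(R-F)\circ(G_n^N)^{-1}\big\|_p^p=\E\int|R-F|^p\,\de G_n^N\le\omega_n(\rho)^p .
\]
By Lemmas~\ref{lem:led} and~\ref{lem:mom},
\[
\E\big\|F\circ(G_n^N)^{-1}-F\big\|_p^p\le C\sum_I|I|^{1-p}|\rho|(I)^p\Big(n^{-p/2}\inf_I\sigma^p+|I|^p\Big).
\]
The terms containing $|I|^p$ sum to $\omega_n(\rho)^p$. For the others, Jensen's inequality gives
\[
|I|^{1-p}\Big(|\rho|(I)\inf_I\sigma\Big)^p\le|I|^{1-p}\Big(\int_I\sigma|R'|\,\de s\Big)^p\le\int_I(\sigma|R'|)^p\,\de s .
\]
These sum to at most $\|\rho\|_\sigma^p$. The triangle inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:clt}
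Let $\rho$ be a finite positive measure with $\|\rho\|_{\sigma_i}<\infty$ for all $i$. Suppose that $\omega_n(\rho)=o(n^{-1/2})$, or that \textup{(B)} holds and $\omega_n^\circ(\rho)=o(n^{-1/2})$. Then
\[
\sqrt n\,\big(R\circ G_{i,n}^{-1}-R\big)_{i\le m}\wto-R'\B\quad\text{in }L^p(0,1)^m .
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$. Truncate $R'$ and approximate the truncation in $L^p$. This gives $f\in C[0,1]$ with $\|\sigma_i(R'-f)\|_p\le\varepsilon$ for all $i$. Put $F(s)=\int_0^sf$. By Lemma~\ref{lem:unif} and the mean value theorem,
\begin{equation}\label{eq:smooth}
\big\|\sqrt n\big(F\circ(G_{i,n}^N)^{-1}-F\big)+f\,\Lp_{i,n}^N\big\|_\infty\to0\quad\text{in probability.}
\end{equation}
So the claim holds with $F$ in place of $R$, and the limit is $-f\B$.

Each $\sigma_i$ vanishes almost everywhere with respect to the singular part of $\rho$. Hence $\|\rho-f\,\de s\|_{\sigma_i}\le\varepsilon$. On either grid, $\omega_n(\rho-f\,\de s)\le\omega_n(\rho)+C\|f\|_\infty/n$. Proposition~\ref{prop:bound} now gives
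\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\;n^{p/2}\,\E\big\|(R-F)\circ(G_{i,n}^N)^{-1}-(R-F)\big\|_p^p\le C\varepsilon^p,
\end{equation}
where bootstrap weights are allowed in the case of the uniform grid. Also $\E\|(R'-f)\B_i\|_p^p\le C\varepsilon^p$, so $R'\B_i\in L^p$ almost surely. Let $\varepsilon\to0$ and apply \cite[Theorem 3.2]{Bil}.
\end{proof}

\section{Proofs of the Main Results}\label{app:B}
\subsection{Proof of Theorem~\ref{thm:risk}}
Apply Proposition~\ref{prop:bound} to $\rho=\de Q_i$, and use \eqref{eq:rep} and \eqref{eq:V}. Under $H_0$, take $y=Q(s)$ in the definition of $c_p$. \qed

\subsection{Proof of Theorem~\ref{thm:null}: Sufficiency}
For (a), take $\rho=\one_A\,\de Q$. If $\beta=0$, then $R=Q$. If $\beta>0$, then $Q-R$ is constant on $A$, and with probability tending to one each $G_{i,n}^{-1}$ maps $[\beta,1-\beta]$ into $A$. In either case $Q_{i,n}-Q=R\circ G_{i,n}^{-1}-R$ on $(\beta,1-\beta)$ with probability tending to one. Proposition~\ref{prop:clt} gives the convergence of the process.

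The function $c_p^{1/p}$ is a seminorm on $\R^m$ that vanishes on the diagonal. Therefore
\[
n^{p/2}T^p_{\beta,n}=\int_\beta^{1-\beta}c_p\big(\sqrt n(Q_{i,n}-Q)_{i\le m}\big)\,\de s ,
\]
and the right-hand side is a continuous functional on $L^p(\beta,1-\beta)^m$. This gives (L$_\beta$). The first claim of (d) follows in the same way, using the arcsine grid. \qed

\subsection{Proof of Theorem~\ref{thm:null}: Necessity}
Throughout, the samples are independent. For a finite positive measure $\rho$ on $(0,1)$ put
\[
S_n(\rho)=n^{p/2}\int_\beta^{1-\beta}c_p\big((R\circ G_{i,n}^{-1})_{i\le m}\big)\,\de s,\qquad
\Xi(\rho)=\int_\beta^{1-\beta}(R')^p\,c_p(\B)\,\de s .
\]
Thus $S_n(\de Q)=n^{p/2}T^p_{\beta,n}$ and $\Xi(\de Q)=\Xi_\beta$.

\begin{lemma}\label{lem:super}
For finite positive measures, $S_n(\rho+\tilde\rho)\ge S_n(\rho)+S_n(\tilde\rho)$.
\end{lemma}

\begin{proof}
Fix $s$, and let $x_i=R(G_{i,n}^{-1}(s))$ and $y_i=\tilde R(G_{i,n}^{-1}(s))$. The points $(x_i,y_i)$ are totally ordered in the coordinatewise order of $\R^2$. Join consecutive points by segments and add two rays of slope one. The resulting curve is totally ordered and contains a point $(x_0,y_0)$ with $x_0+y_0=\Lambda_p(x+y)$. The numbers $x_i-x_0$ and $y_i-y_0$ never have opposite signs, so
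\[
|x_i+y_i-\Lambda_p(x+y)|^p\ge|x_i-x_0|^p+|y_i-y_0|^p .
\]
Hence $c_p(x+y)\ge c_p(x)+c_p(y)$. Integrate over $s$.
\end{proof}

We use two further elementary facts. First, $c_p(x)\ge2^{1-p}|x_1-x_2|^p/m$. Second,
\begin{equation}\label{eq:avg}
0\le Z\le1\ \text{ and }\ \E Z\ge\eta\quad\Longrightarrow\quad\P(Z\ge\eta/2)\ge\eta/(2-\eta).
\end{equation}
For $M>0$ split $\de Q=\rho_M+\rho^M$, where $\rho_M=\min(Q',M)\,\de s$. By Proposition~\ref{prop:clt}, $S_n(\rho_M)\wto\Xi(\rho_M)$. By monotone convergence, $\Xi(\rho_M)\uparrow\Xi_\beta$ as $M\to\infty$.

By \eqref{eq:V}, condition (V$_{(\beta,1-\beta)}$) can fail for a space, say the first, in only two ways. Steps 1 and 2 treat them in turn.

\medskip\noindent\textbf{Step 1: a divergent integral.}
Suppose $\int_\beta^{1-\beta}(\sigma_1Q')^p\,\de s=\infty$, and let $0<\varepsilon<1$. By independence, $\B_1(s)-\B_2(s)$ is normal with variance at least $4\sigma_1(s)^2$. So $|\B_1(s)-\B_2(s)|\ge\varepsilon\sigma_1(s)$ with probability at least $1-\varepsilon$.

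Let $Z$ be the fraction of the measure $(\sigma_1\min(Q',M))^p\,\de s$ on $(\beta,1-\beta)$ that is carried by the levels where this inequality holds. By \eqref{eq:avg}, with probability at least $(1-\varepsilon)/(1+\varepsilon)$,
\[
\Xi(\rho_M)\ge\kappa\,\varepsilon^p(1-\varepsilon)\int_\beta^{1-\beta}\big(\sigma_1\min(Q',M)\big)^p\,\de s .
\]
Hence $\Xi(\rho_M)\to\infty$ in probability as $M\to\infty$. Since $S_n(\de Q)\ge S_n(\rho_M)$, we conclude that $S_n(\de Q)\to\infty$ in probability.

\medskip\noindent\textbf{Step 2: a singular part.}
Suppose there is a compact Lebesgue null set $K\subset(\beta,1-\beta)$ with $\int_K\sigma_1\,\de Q>0$. Let $\rho=\one_K\,\de Q$. Then
\[
W(s):=R(G_{1,n}^{-1}(s))-R(G_{2,n}^{-1}(s))=\int_K\big[\one(G_{1,n}(w)<s)-\one(G_{2,n}(w)<s)\big]\,\de Q(w).
\]
For fixed $s$ the integrand does not change sign. So $\int_0^1|W|\,\de s=\int_K|G_{1,n}-G_{2,n}|\,\de Q$.

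The function $W$ vanishes outside the closed neighbourhood $K_n$ of $K$ of radius $\max_i\|G_{i,n}-\id\|_\infty$. We have $|K_n|\to0$ in probability, and $K_n\subset(\beta,1-\beta)$ with probability tending to one. On that event H\"older's inequality gives
\[
S_n(\rho)\ge\kappa\,|K_n|^{1-p}\Big(\int_K\sqrt n\,|G_{1,n}-G_{2,n}|\,\de Q\Big)^p .
\]
The integral converges in law to $\int_K|\B_1-\B_2|\,\de Q$. This limit is almost surely positive by Fubini's theorem, because $\B_1(w)\ne\B_2(w)$ almost surely whenever $\sigma_1(w)>0$.

Thus $S_n(\rho)$ does not tend to zero in probability, and for $p>1$ it tends to infinity. Steps 1 and 2, with Lemma~\ref{lem:super}, prove part (c).

\medskip\noindent\textbf{Step 3: the remainder is negligible.}
From now on assume (L$_\beta$). We claim that for every $\varepsilon>0$
\begin{equation}\label{eq:negl}
\lim_{M\to\infty}\limsup_{n\to\infty}\P\big(S_n(\rho^M)>\varepsilon\big)=0 .
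\end{equation}
By Lemma~\ref{lem:super}, the variable $e^{-S_n(\rho_M)}-e^{-S_n(\de Q)}$ is nonnegative. It is at least $e^{-L}(e^\varepsilon-1)$ on the event $\{S_n(\de Q)\le L,\ S_n(\rho^M)>\varepsilon\}$. Its expectation converges to $\E e^{-\Xi(\rho_M)}-\E e^{-\Xi_\beta}$, which tends to zero as $M\to\infty$. As $S_n(\de Q)$ is tight, \eqref{eq:negl} follows.

The situation of Step 1 contradicts tightness. That of Step 2 contradicts \eqref{eq:negl}, because $\one_K\,\de Q\le\rho^M$ for every $M$. So (V$_{(\beta,1-\beta)}$) holds.

\medskip\noindent\textbf{Step 4: a lower bound.}
We treat two settings at once.
\begin{itemize}
\item The grid is uniform, and $A\subset(\beta,1-\beta)$ is a compact interval.
\item The grid is the arcsine grid, (B) holds, $\beta=0$, and $A=A_n$ is the union of all cells except the first and the last.
\end{itemize}
In this step $\omega_n$ refers to the grid in use. In both settings $\sqrt{s(1-s)}/n\ge\kappa|I|$ for $s\in I\cap A$. We show that there is $\kappa_1>0$ such that, for all large $n$ and all positive measures $\rho\le\one_A\,\de Q$,
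\begin{equation}\label{eq:low}
\P\big(S_n(\rho)\ge\kappa_1n^{p/2}\omega_n(\rho)^p\big)\ge\kappa_1 .
\end{equation}
In the first setting, the integrand of $S_n(\rho)$ vanishes at levels farther than $\max_i\|G_{i,n}-\id\|_\infty$ from $A$. So the trimming has no effect on an event whose probability tends to one and which does not depend on $\rho$. It therefore suffices to prove \eqref{eq:low} for the untrimmed integral.

Let $I$ be a cell with $\rho(I)>0$, and divide it into $L$ equal parts, with $L$ chosen below. One part $I'=[a,a')$ satisfies $\rho(I')\ge\rho(I)/L$. Since $\de Q$ is an image measure under $U$, the set $I'\cap A$ contains a level $s=U(t)$. At this level $g_s$ is an indicator, so
\[
\Var G_{i,n}(s)=\frac{4(n-2)\sigma_i(s)^2+2s(1-s)}{n(n-1)}\ge\kappa\Big(\frac{\sigma_i(s)^2}n+|I|^2\Big),\qquad n\ge3 .
\]
Let $Y=G_{1,n}(s)-G_{2,n}(s)$. Independence and Lemma~\ref{lem:mom} give $\E Y^2\ge\kappa|I|^2$ and $\E Y^4\le C(\E Y^2)^2$. By the Paley--Zygmund inequality, $\P(|Y|\ge\kappa_0|I|)\ge\kappa_0$ for some $\kappa_0>0$ that does not depend on $L$.

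The variable $Y'=\sum_{i=1}^2(G_{i,n}(a')-G_{i,n}(a))$ is nonnegative with mean $2|I|/L$. Choose $L\ge8/\kappa_0^2$. By Markov's inequality, the event
\[
\Omega_I=\{|Y|-Y'\ge\kappa_0|I|/2\}
\]
has probability at least $\kappa_0/2$.

Suppose $\Omega_I$ occurs and, by symmetry, that $Y>0$. Then the interval $(G_{2,n}(a'),G_{1,n}(a)]$ has length at least $\kappa_0|I|/2$. On this interval $G_{1,n}^{-1}\le a$ and $G_{2,n}^{-1}>a'$. It follows that
\[
S_n(\one_I\rho)\ge\kappa\,n^{p/2}|I|\,\rho(I')^p\ge\kappa L^{-p}n^{p/2}|I|\,\rho(I)^p .
\]
By Lemma~\ref{lem:super}, $S_n(\rho)\ge\kappa L^{-p}n^{p/2}\sum_I|I|\rho(I)^p\one_{\Omega_I}$. Now apply \eqref{eq:avg} to $Z=\omega_n(\rho)^{-p}\sum_I|I|\rho(I)^p\one_{\Omega_I}$. This proves \eqref{eq:low}.

\medskip\noindent\textbf{Step 5: conclusion.}
Apply \eqref{eq:low} to $\rho=\one_A\rho^M$, and compare with \eqref{eq:negl}. We obtain
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sqrt n\,\omega_n(\one_A\rho^M)=0 .
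\]
Since $\omega_n(\rho_M)\le CM/n$, it follows that $\omega_n(\one_A\,\de Q)=o(n^{-1/2})$ in both settings. This completes part (b).

For part (d), the two outer arcsine cells remain. We treat the first; the last is symmetric. Let $s_n=\sin^2(\pi/(2n))\asymp n^{-2}$. We must show that $Q(s_n)=o(n^{2/p-1/2})$.

For $p\le4$ this follows from $Q(0+)=0$. For $p>4$, observe that $[s_{2n},s_n)$ is the second cell of the arcsine grid of order $2n$, and that its length is $\asymp n^{-2}$. The bound just proved gives $Q(s_n)-Q(s_{2n})=o(n^{2/p-1/2})$. The exponent is negative, so summation over $n,2n,4n,\dots$ proves the claim. \qed

\subsection{Proofs of Corollary~\ref{cor:iff} and Proposition~\ref{prop:Jp}}
We have $\omega_n(\de Q)^p\le D^p/n$, so (S) holds for $p<2$.

For $p=2$, the quantity $n\,\omega_n(\rho)^2=\sum_I\rho(I)^2$ converges to the sum of the squared atoms of $\rho$. So (S) is equivalent to (S$_A$) for all compact intervals $A\subset(0,1)$, and both are equivalent to continuity of $Q$. Continuity of $Q$ means that the support of $U$ is an interval. Under (V), Theorem~\ref{thm:risk} shows that $n\E T^2_{0,n}$ is bounded. All statements of the corollary now follow from Theorem~\ref{thm:null}(a)--(c).

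For the proposition, put $\psi(s)=(s(1-s))^{p/2}Q'(s)^p$, which is integrable. Condition (V) follows from \eqref{eq:sigma} and \eqref{eq:V}. For $p\le2$, (S) follows from the preceding paragraphs.

Let $p>2$. By Jensen's inequality, the inner cells contribute to $n^{p/2}\omega_n(\de Q)^p$ at most
\[
\int_{1/n}^{1-1/n}\big(ns(1-s)\big)^{-p/2}\psi(s)\,\de s .
\]
This tends to zero by dominated convergence. For the first cell, H\"older's inequality gives
\[
Q(1/n)\le Cn^{1/p-1/2}\Big(\int_0^{1/n}\psi\Big)^{1/p}=o(n^{1/p-1/2}).
\]
So its contribution also tends to zero. The last cell is symmetric. \qed

\subsection{Proof of Theorem~\ref{thm:alt}}
We use Lemma~\ref{lem:unif} and the extended continuous mapping theorem \cite[Theorem 1.11.1]{VW}. It suffices to consider deterministic distribution functions $G_{i,n}$ such that $z_{i,n}=\sqrt n(G_{i,n}-\id)$ converges uniformly to a continuous function $z_i$. We must prove convergence to the stated expressions, with $z$ in place of $\B$.

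\medskip\noindent\textbf{Case $p>1$.}
Write $\mathbf Q_n=(Q_{1,n},\dots,Q_{m,n})$, and put
\[
a_{i,n}(s)=\one_{[\beta,1-\beta]}(s)\int_0^1\partial_ic_p\big((1-\theta)\mathbf Q(s)+\theta\mathbf Q_n(s)\big)\,\de\theta .
\]
These functions are uniformly bounded, and $T^p_{\beta,n}-T^p_\beta=\sum_i\int a_{i,n}(Q_{i,n}-Q_i)\,\de s$. By \eqref{eq:rep},
\[
Q_{i,n}(s)-Q_i(s)=\int\big[\one(G_{i,n}(w)<s)-\one(w<s)\big]\,\de Q_i(w).
\]
Fubini's theorem and the substitution $s=w+r/\sqrt n$ give, with an oriented inner integral,
\begin{equation}\label{eq:alt}
\sqrt n\,(T^p_{\beta,n}-T^p_\beta)=-\sum_i\int\!\!\int_0^{z_{i,n}(w)}a_{i,n}(w+r/\sqrt n)\,\de r\,\de Q_i(w).
\end{equation}

Fix $w\in(0,1)$ and $r\notin\{0,z_1(w),\dots,z_m(w)\}$. The number $G_{j,n}^{-1}(w+r/\sqrt n)$ tends to $w$, and it is at most $w$ exactly when $r\le z_{j,n}(w)$. Hence $\mathbf Q_n(w+r/\sqrt n)\to\mathbf Q^{w,z(w)}(r)$. Likewise $\mathbf Q(w+r/\sqrt n)\to\mathbf Q^{w,0}(r)$. Therefore $a_{i,n}(w+r/\sqrt n)$ converges to
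\[
a_i(w,r)=\one_{E_w}(r)\int_0^1\partial_ic_p\big((1-\theta)\mathbf Q^{w,0}(r)+\theta\mathbf Q^{w,z(w)}(r)\big)\,\de\theta ,
\]
where $E_w=\emptyset$ for $w\notin[\beta,1-\beta]$. By bounded convergence we may pass to the limit in \eqref{eq:alt}.

For $w\in(\beta,1-\beta)\setminus\mathcal J$ we have $a_i(w,r)=\partial_ic_p(\mathbf Q(w))$. These levels give the integral in the theorem. A level $w\in\mathcal J$ contributes
\begin{align*}
-\sum_i\de Q_i(\{w\})\int_0^{z_i(w)}a_i(w,r)\,\de r
&=\int_\R\sum_ia_i(w,r)\big(\mathbf Q^{w,z(w)}(r)-\mathbf Q^{w,0}(r)\big)_i\,\de r\\
&=\Gamma_w(z(w)).
\end{align*}
The left-hand side is at most $C\sum_i\|z_i\|_\infty\,\de Q_i(\{w\})$ in modulus, so the series converges absolutely.

If only $Q_i$ jumps at $w\in(\beta,1-\beta)$, then $\Gamma_w(z)=-z_i\,[c_p(\mathbf Q(w+))-c_p(\mathbf Q(w))]$. Under the stated condition the limit is thus a bounded linear functional of $\B$, and so it is centered normal.

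\medskip\noindent\textbf{Case $p=1$.}
A median commutes with thresholding, so $c_1(x)=\int_\R c_1\big((\one(x_i>t))_{i\le m}\big)\,\de t$. Apply this identity to $\mathbf Q(s)$ and exchange the integrals. Then apply it to the projection of $\mathbf U(t)$ onto $[\beta,1-\beta]^m$. This gives
\[
T^1_\beta=\int_0^\infty\!\!\int_\beta^{1-\beta}c_1\big((\one(U_i(t)<s))_{i\le m}\big)\,\de s\,\de t=\int_0^\infty\Phi_\beta(\mathbf U(t))\,\de t .
\]
The same formula holds for $T^1_{\beta,n}$, with $U_{i,n}$ in place of $U_i$. By \eqref{eq:rep}, $U_{i,n}=U_i+n^{-1/2}z_{i,n}\circ U_i$. Both integrands vanish for $t>\max_iD_i$. As $\Phi_\beta$ is Lipschitz and directionally differentiable, bounded convergence proves (b). \qed

\section{Bootstrap Consistency}\label{app:C}
\begin{proof}[Proof of Theorem~\ref{thm:boot}]
Let $\rho=\one_A\,\de Q$. As in the proof of Theorem~\ref{thm:null}(a), with probability tending to one,
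\[
Q^*_{i,n}-Q_{i,n}=R\circ(G^*_{i,n})^{-1}-R\circ G_{i,n}^{-1}\quad\text{on }(\beta,1-\beta).
\]
Fix $\varepsilon>0$ and choose $f$ as in the proof of Proposition~\ref{prop:clt}. Apply \eqref{eq:smooth} and \eqref{eq:approx} for both choices of weights and subtract. In $L^p(\beta,1-\beta)$ this gives
\[
\sqrt n\,(Q^*_{i,n}-Q_{i,n})=-f\,(\Lp^*_{i,n}-\Lp_{i,n})+\Delta_{i,n}+o_\P(1),\qquad\limsup_n\E\|\Delta_{i,n}\|_p\le C\varepsilon .
\]
Here probabilities and expectations are unconditional.

By Lemma~\ref{lem:unif}, the first term converges conditionally, jointly in $i$, to $-f\B$. Moreover $\E\|(R'-f)\B_i\|_p\le C\varepsilon$. Let $\lambda_n$ be the bounded Lipschitz distance on $L^p(\beta,1-\beta)^m$ between the conditional law of $\sqrt n(Q^*_{i,n}-Q_{i,n})_{i\le m}$ and the law of $\G$. The triangle inequality gives $\limsup_n\E\lambda_n\le C\varepsilon$. As $\varepsilon$ is arbitrary, $\lambda_n\to0$ in probability.

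The continuous mapping theorem, applied along almost surely convergent subsequences, proves the first claim. The second follows from it and from (L$_\beta$) by \cite[Lemma 23.3]{vdV}.
\end{proof}

\end{document}
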